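\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,bm}

\begin{document}
\title{Loading of two-electron atoms at the quantum limit\\ and a route to condensation without evaporation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the highest rate at which one optical pumping step with stationary fields can feed a trap mode from a thermal cloud. Per pumped sublevel, the gain in phase space density per unit time is at most $(k_BT/h)[1-(1+u)e^{-u}]$, where $u^2=2h\gamma/k_BT$ and $\gamma$ is the decay rate of the pumped level. An explicit Hamiltonian attains this value. In a single-band model, we prove that free-to-bound excitation in a state-dependent lattice approaches the limit at many sites at once. For calcium parameters it guarantees about a quarter of the optimum at each of $10^6$ sites. An estimate indicates that a $20\,\mu$K cloud could then be condensed without evaporation.
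\end{abstract}

\maketitle

Ultracold atoms with two valence electrons are the working medium of optical lattice clocks and of a growing family of quantum simulators \cite{Ludlow,Daley}. Many of these uses call for a degenerate gas. In strontium, cooling on the intercombination line is so effective that a Bose-Einstein condensate (BEC) can be made without evaporation \cite{Stellmer} and can be sustained indefinitely \cite{Chen}. In calcium and magnesium this line is too weak to be used as it stands, and the necessary gain in phase space density (PSD) must be found elsewhere.

Kraft \emph{et al.} condensed $2\times10^4$ calcium atoms by combining quenched narrow-line cooling with evaporation \cite{Kraft}. Halder, Yang, and Hemmerich dispensed with narrow-line cooling \cite{Halder,Yang}. They pumped metastable $^3$P$_2$ atoms from a $250\,\mu$K magneto-optical trap into a dipole trap for the ground state. Loading for 1.25\,s, assisted by spontaneous evaporation, raised the PSD by nearly $10^4$. The remaining four orders of magnitude came from forced evaporation, hampered by three-body loss, which left 3000 condensed atoms. Related one-way transfers have been demonstrated for rubidium and chromium \cite{Price,Falkenau} and proposed as pumps for atom lasers \cite{Spreeuw,Santos}. How much such a transfer can achieve has, to our knowledge, remained open. The known limits on PSD gain concern processes without spontaneous emission \cite{Ketterle,Chaneliere}. Loading theories that assign a thermal population to the decaying level \cite{Santos} give a rate that grows with the decay rate without bound.

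In this letter we find the exact optimum of the transfer, over all stationary potentials and couplings and for every decay rate and temperature. We then give a scheme that approaches it in a macroscopic number of modes. The main tool is the Bode-Fano sum rule of network theory \cite{Fano}. It has been applied to absorbers, quantum memories, and the optimization of weighted transmission spectra \cite{Corsaro,Churilov,Deshpande}. What we add is that it holds separately for each final mode of an atom, however many partial waves are absorbed. The work is theoretical. The optimum and the lattice bound are proved within the stated models, whereas the condensate number is an estimate.

The route has three steps: 1.\,preparation of a thermal reservoir in a long-lived state $r$; 2.\,transfer to the trapped state $g$ through a decaying level $e$; 3.\,adiabatic release into a weak harmonic trap. Step 1 is that of Ref.~\cite{Halder}. We assume that reservoir atoms cross the capture region ballistically and independently, and that Bose stimulation is negligible. An atom that falls back to $r$ is counted as lost. Except in final formulas we set $\hbar=k_B=1$. Each incoming mode of $H_0=p^2/2m$ has the occupation $f(E)=f_0e^{-E/T}$. Summed over the sublevels of $r$, $f_0$ gives the reservoir PSD $n\lambda^3$, where $n$ is the density and $\lambda$ the thermal wavelength.

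Until it emits, an atom in step 2 evolves under $H-i\gamma P/2$. Here $P$ projects on the $D$ sublevels of $e$, with all their motional states. The Hamiltonian $H$ is time independent in a rotating frame and otherwise arbitrary. It may contain any potentials, any laser couplings, and any number of stable auxiliary levels. We assume only that the incoming wave operator
\begin{equation}
W=\lim_{t\to\infty}e^{-i(H-i\gamma P/2)t}e^{iH_0t}
\nonumber
\end{equation}
exists. It obeys $\|W\|\le1$ and $G(z)W=W(z-H_0)^{-1}$, where $G(z)=(z-H+i\gamma P/2)^{-1}$ and $\mathrm{Im}\,z>0$. The stationary one-body density matrix is $\rho=Wf(H_0)W^\dagger$. If $b$ is the branching ratio from $e$ to $g$, we claim that no mode of $g$ is fed faster than $bDR_*$, where
\begin{equation}
R_*=f_0\,\frac{k_BT}{h}\left[1-(1+u)e^{-u}\right],\quad u=\sqrt{\frac{2h\gamma}{k_BT}}.
\label{limit}
\end{equation}

To prove this, take any unit vector $\chi$ with $P\chi=\chi$. Let $A(E)/2\pi\gamma$ be the spectral density of $W^\dagger\chi$ with respect to $H_0$. Atoms then decay out of $\chi$ at the rate
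\begin{equation}
R=\gamma\langle\chi|\rho|\chi\rangle=\int_0^\infty\frac{dE}{2\pi}\,f(E)A(E).
\label{rate}
\end{equation}
Define $s(z)=1-i\gamma\langle\chi|G(z)|\chi\rangle$ for $z=E+i\eta$. We have $i(G-G^\dagger)=G(2\eta+\gamma P)G^\dagger$ and $\|PG^\dagger\chi\|\ge|\langle\chi|G|\chi\rangle|$. Therefore
\begin{align}
1-|s(z)|^2&\ge2\eta\gamma\|G^\dagger\chi\|^2\ge2\eta\gamma\|W^\dagger G^\dagger\chi\|^2\nonumber\\
&=\frac1\pi\int\frac{\eta\,A(E')\,dE'}{(E-E')^2+\eta^2}.
\nonumber
\end{align}
Thus $|s|\le1$, and the limit $\eta\to0$ gives $A(E)\le1-|s(E+i0)|^2$ almost everywhere.

Put $w=-\ln(1-A)$. The function $-\ln|s|^2$ is non-negative and superharmonic, so it is at least the Poisson integral of its boundary values. At $z=i\eta$ this gives
\begin{equation}
-\ln|s(i\eta)|^2\ge\frac1\pi\int\frac{\eta\,w(E)\,dE}{E^2+\eta^2}.
\nonumber
\end{equation}
For large $\eta$ we have $s(i\eta)=1-\gamma/\eta+o(1/\eta)$. Multiplying by $\pi\eta$ and letting $\eta\to\infty$ yields the sum rule
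\begin{equation}
\int_0^\infty w(E)\,dE\le2\pi\gamma.
\label{sumrule}
\end{equation}

It remains to maximize Eq.~(\ref{rate}) under this constraint. Let $E_c=uT$ and $f_c=f(E_c)$. At each energy, $f(1-e^{-w})-f_cw$ is concave in $w\ge0$. Its maximum lies at $w_*=(E_c-E)/T$ for $E<E_c$ and at $w_*=0$ otherwise. Our choice of $u$ makes $\int w_*\,dE=E_c^2/2T=2\pi\gamma$. With Eq.~(\ref{sumrule}) we obtain
\begin{equation}
2\pi R\le\int f(1-e^{-w_*})\,dE=\int_0^{E_c}(f-f_c)\,dE=2\pi R_*.
\nonumber
\end{equation}
Since $\chi$ was arbitrary, $\gamma P\rho P\le R_*P$ as an operator inequality.

The decay to $g$ may be a cascade, such as $e\to{}^3$P$_1\to{}^1$S$_0$. It is a positive linear map $\Phi$ onto the motional states of $g$. Each recoil acts unitarily on the motion. Emission averaged over all directions turns an unpolarized level into an unpolarized level. Motion in an intermediate level of uniform lifetime leaves the identity invariant. Hence $\Phi(P)=bD\,\bm{1}$, and $\Phi(\gamma P\rho P)\le bDR_*\bm{1}$. This proves the claim for any recoil and any trap.

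The value $R_*$ cannot be lowered. To see this, define
\begin{equation}
\theta(z)=\int_0^{E_c}\frac{dE}{2\pi}\frac{w_*(E)}{z-E},\qquad Z(z)=\frac\gamma2\cot\frac{\theta(z)}2.
\nonumber
\end{equation}
In the upper half plane $\mathrm{Im}\,\theta<0$, so $\mathrm{Im}\,Z>0$. At infinity $Z=z-E_c/3+O(1/z)$. The Herglotz representation then gives
\begin{equation}
Z(z)=z-\frac{E_c}{3}-\int\frac{d\mu(E)}{z-E}
\nonumber
\end{equation}
with a finite positive measure $\mu$. On $(0,E_c)$ the boundary values of $Z$ are continuous, so $\mu$ has a density $\mu'$ there. Outside $[0,E_c]$, $Z$ is real and meromorphic, so the rest of $\mu$ consists of point masses.

Now place one decaying state $\chi$ at the energy $E_c/3$. Couple it to the $s$-wave continuum with amplitude $\sqrt{\mu'(E)}$. For each point mass, couple it also to a stable level at that energy, with the square root of the mass as amplitude. Then $\langle\chi|G|\chi\rangle=1/(Z+i\gamma/2)$ and $s=e^{-i\theta}$. With a single decaying state, $A=2\pi\gamma\mu'|\langle\chi|G|\chi\rangle|^2=1-|s|^2=1-e^{-w_*}$. Thus $R=R_*$. In the Lamb-Dicke limit with equal wells, the cascade carries $\chi$ into a single mode of $g$. Coupling $D$ such states to different channels attains $bDR_*$.

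For slow decay, Eq.~(\ref{limit}) reduces to $\gamma f_0$, the linear dependence of earlier loading theories. For fast decay it saturates at $f_0k_BT/h$. This is the flux of one matter-wave channel, familiar as the unitarity limit of $s$-wave photoassociation \cite{Bohn}. Here it applies to an absorber of any size. For the cloud of Ref.~\cite{Halder}, $k_BT/h=5.2\times10^6\,$s$^{-1}$. If $D$ equals the number of reservoir sublevels and $b=1$, the best gain in 1.25\,s is $6.5\times10^6$. That is several hundred times the gain observed with the help of collisions. The PSD of that cloud is about $2\times10^{-8}$, so no transfer of this kind can bring it to unit occupation in less than about 10\,s.

We next replace the ideal coupling by one that a laser can produce. Consider $M$ wells at mutual distances $r_{ij}\ge d$, which confine $e$, $g$, and any intermediate level but exert no force on $r$. A laser of Rabi frequency $\Omega$ drives free $r$ atoms into the wells. We keep one sublevel of $r$ and of $e$, neglect photon recoil, and retain only the lowest orbital $\varphi$ of each well. It is taken to be real, spherically symmetric, and confined to a radius below $d/2$. Its energy $\epsilon_j$ in the rotating frame may differ from well to well. Apart from the decay, this is the model of matter-wave emitters \cite{deVega,Krinner}.

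Eliminating the continuum at $E=k^2/2m$ gives the $M\times M$ self-energy
\begin{equation}
\Sigma_{ij}=\frac{\Omega^2}{4}\langle\varphi_i|(E+i0-H_0)^{-1}|\varphi_j\rangle.
\nonumber
\end{equation}
Write its diagonal as $\Delta-i\Gamma/2$ and its off-diagonal part as $K$. The mean value property of the Helmholtz equation gives $K_{ij}=-(\Gamma/2)e^{ikr_{ij}}/kr_{ij}$. An isolated well has the propagator and spectrum
\begin{equation}
q_j=\frac{1}{E-\epsilon_j-\Delta+i(\gamma+\Gamma)/2},\quad A_j^0=\gamma\Gamma|q_j|^2.
\nonumber
\end{equation}
In the array, the wells shadow each other and rescatter the atoms. We show that, to all orders in this scattering and whatever the detunings of the other wells,
\begin{equation}
A_j\ge A_j^0\left(1-\frac{2\Gamma}{\gamma}\,\xi_j\right),\qquad
\xi_j=\sum_{i\ne j}\frac{1}{(kr_{ij})^2}.
\label{array}
\end{equation}

Let $Q=\mathrm{diag}(q_i)$, $\mathsf G=(Q^{-1}-K)^{-1}$, and $\hat\Gamma=i(\Sigma-\Sigma^\dagger)\ge0$. The Lippmann-Schwinger equation gives $A_j=\gamma(\mathsf G\hat\Gamma\mathsf G^\dagger)_{jj}$. The anti-Hermitian part of $\mathsf G^{-1}$ is $(\gamma+\hat\Gamma)/2$. It follows that $\|\mathsf G\|\le2/\gamma$, and that $S=1-i\gamma\mathsf G$ obeys $SS^\dagger=1-\gamma\mathsf G\hat\Gamma\mathsf G^\dagger$. Hence $1-A_j$ is the squared norm of row $j$ of $S$.

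For an isolated well this row has the single entry $s_j=1-i\gamma q_j$, with $|s_j|^2=1-A_j^0$. Because $\mathsf G=Q+QK\mathsf G$, the array adds to it the vector $v$ given by row $j$ of $-i\gamma q_jK\mathsf G$. Because $\mathsf G=Q+\mathsf GKQ$ and $K_{jj}=0$, we have $v_j=-i\gamma q_j^2(K\mathsf GK)_{jj}$. Row $j$ and column $j$ of $K$ both have the squared norm $\Gamma^2\xi_j/4$. Consequently
\begin{equation}
\|v\|^2\le|q_j|^2\Gamma^2\xi_j,\qquad 2|v_j|\le|q_j|^2\Gamma^2\xi_j.
\nonumber
\end{equation}
Inserting these in $1-A_j\le|s_j|^2+2|v_j|+\|v\|^2$ proves Eq.~(\ref{array}).

The sum $\xi_j$ grows slowly with $M$. The function $1/r^2$ is subharmonic, so each term is at most its average over a ball of radius $d/2$ around the well. These balls are disjoint, and the integral over them is largest if their volume is packed around well $j$. For a planar array the same argument applies with discs, which fill at best the annulus $d/2<r<\sqrt Md/2$. We find
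\begin{equation}
\xi_j\le\frac{12M^{1/3}}{(kd)^2}\ \ \text{(space)},\qquad
\xi_j\le\frac{4\ln M}{(kd)^2}\ \ \text{(plane)}.
\label{xi}
\end{equation}

When $\xi_j\Gamma\ll\gamma$, every well comes close to the optimum in both limits of Eq.~(\ref{limit}). For slow decay, let $\Gamma$, $\Delta$, and $f$ be constant across a line centered at $E_1$. The isolated-well rate is then
\begin{equation}
R=f(E_1)\,\frac{\gamma\Gamma}{\gamma+\Gamma},
\label{narrow}
\end{equation}
which tends to $R_*$ for $\gamma\ll\Gamma\ll E_1\ll T$. For fast decay, $\gamma\gg T$, and sufficiently tight wells, the detuning is negligible across the thermal band and $\Gamma=\gamma\sqrt{E/E_2}$ with adjustable $E_2$. Then $A_j^0=\mathrm{sech}^2x\ge1-x^2$, where $x=\frac14\ln(E/E_2)$. Under the weight $e^{-E/T}$, the variance of $\ln E$ is $\pi^2/6$. Choosing $\ln E_2$ as the mean of $\ln E$ gives $R\ge(1-\pi^2/96)R_*>0.89R_*$.

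For $^{40}$Ca a natural choice of $e$ is $[4s3d]\,^3$D$_2$. It belongs to the term already used for the triplet trap, so $\gamma\approx2\pi\times60\,$kHz \cite{Grunert1}, and it decays to $^3$P$_1$ with $b=3/4$. Take a plane of $M=10^6$ wells with $d=532\,$nm and vibrational frequency $\omega=2\pi\times1\,$MHz. The Gaussian orbital is 16\,nm wide, so its tails beyond $d/2$ are negligible. With $y^2=2E/\omega$ and Dawson's integral $F$,
\begin{equation}
\Gamma=2\sqrt\pi\,\frac{\Omega^2}{\omega}\,ye^{-y^2},\quad
\Delta=\frac{\Omega^2}{\omega}\left[2yF(y)-1\right].
\nonumber
\end{equation}
Choose $\Omega\approx0.2\,\omega$, such that the maximum of $\Gamma$ equals $\gamma$, and tune the resonance to $E_1=0.3\,\omega$.

In the window $|E-E_1|\le0.15\,\omega=2.5\gamma$ we have $0.89\gamma\le\Gamma\le\gamma$ and $0\le d\Delta/dE\le4\Omega^2/\omega^2<1$. Hence $A_j^0\ge0.89\gamma^2/[(E-E_1)^2+\gamma^2]$. In the same window $(kd)^2\ge335$, so Eq.~(\ref{xi}) gives $\xi_j\le0.165$. We keep only this window in Eq.~(\ref{rate}) and use the convexity of $f$. Every well then satisfies
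\begin{equation}
R\ge0.89\times0.67\,\frac{\arctan2.5}{\pi}\,\gamma f(E_1)>0.22\,\gamma f(E_1).
\label{guarantee}
\end{equation}
At $250\,\mu$K this is $R/f_0>7.8\times10^4\,$s$^{-1}$, or 27\% of $R_*/f_0$. Including $b$, the gain in 1.25\,s is $7\times10^4$ before losses, about seven times that of Ref.~\cite{Halder}, and no collision is needed. At $20\,\mu$K the bound is $4.0\times10^4\,$s$^{-1}$, or 25\% of the optimum.

In step 3 the accumulated atoms are converted into a condensate. From here on our figures are estimates. Let $R_0$ and $R'$ be the rates at which the lowest and the higher orbitals of a $g$ well are fed, and let $\kappa$ be the loss rate. Suppose, pessimistically, that a second arrival removes both atoms. The probability $p$ that a well is occupied obeys $\dot p=(R_0+R')(1-2p)-\kappa p$. The filling of the lowest orbital is therefore
\begin{equation}
\nu=\frac{R_0}{\Lambda}\left(1-e^{-\Lambda t}\right),\quad\Lambda=2(R_0+R')+\kappa.
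\label{filling}
\end{equation}

The higher orbitals are then spilled, and the lattice is removed adiabatically, as proposed by Olshanii and Weiss \cite{Olshanii}. The entropy per well is at most $-\nu\ln\nu-(1-\nu)\ln(1-\nu)$, so the entropy per atom is at most $1-\ln\nu$. A condensed ideal gas of $N$ atoms in a harmonic trap has the entropy $3.60\,(N-N_0)$, where $N_0$ is the condensate number. Reversible release thus gives
\begin{equation}
N_0\ge\frac{M\nu}{3.60}\ln\frac{\nu}{\nu_c},\qquad\nu_c=0.074.
\label{bec}
\end{equation}
The final trap can be weak, so no stage relies on the high densities at which three-body recombination limits the evaporation of calcium.

Higher orbitals are resonant with atoms of energy $E_1+\omega$, $E_1+2\omega$, and so on. They are suppressed only for $T\lesssim\omega$, which calls for a colder reservoir than that of Ref.~\cite{Halder}. A temperature of $20\,\mu$K has been reported for the calcium triplet trap \cite{Grunert2}. We assume a polarized reservoir with this temperature and $n=10^{10}\,$cm$^{-3}$, and a cascade that preserves the orbital. Then $b\gamma f(E_1)=0.32\,$s$^{-1}$, and Eq.~(\ref{guarantee}) gives $R_0=0.071\,$s$^{-1}$. The first excited orbitals have a width of about $\gamma/2$ at their resonance, and the next ones are narrower. Using Eq.~(\ref{narrow}) with this width for all of them gives
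\begin{equation}
R'\approx\tfrac13b\gamma f(E_1)\left[(1-e^{-\omega/T})^{-3}-1\right]=0.036\,\mathrm{s}^{-1}.
\nonumber
\end{equation}
The filling can exceed $\nu_c$ if $\kappa<0.7\,$s$^{-1}$. For $\kappa=0.1\,$s$^{-1}$ and 5\,s of loading, Eqs.~(\ref{filling}) and (\ref{bec}) give $\nu=0.18$ and $N_0\approx4\times10^4$, above the numbers of Refs.~\cite{Kraft,Halder}.

This projection depends on conditions that we have not established. The lattice must be about 2.7\,mK deep for $^3$D$_2$, $^3$P$_1$, and $^1$S$_0$ while leaving the pumped $^3$P$_2$ sublevel nearly unshifted, and we have not identified wavelengths and polarizations that achieve this. The reservoir must be sustained during loading, and the pump must address a single plane. The rate $\kappa$ must include collisions with reservoir atoms and photon reabsorption, and the release must be close to reversible. Equations~(\ref{limit}) and (\ref{array}) do not depend on these points.

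To conclude, we have obtained the exact maximum rate at which one stationary optical pumping step can fill a trap mode. It lies almost three orders of magnitude above the gain rate with which calcium was loaded on its way to condensation in Ref.~\cite{Halder}. Free-to-bound excitation provably delivers a sizable part of this maximum to a million wells at once in the single-band model, without cooling on an intercombination line. Exceeding the maximum requires time-dependent fields, repeated emission cycles, collisions, or Bose stimulation.

\end{document}
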